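# A Short Proof of the Hardness of Subelection Isomorphism

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a short proof of the theorem of Faliszewski, Sornat, and Szufa that Subelection Isomorphism is NP-complete and W[1]-hard when parameterized by the size of the smaller election. The proof is a direct reduction from Clique, whose correctness follows by counting distinct votes. It preserves the known lower bound under the Exponential Time Hypothesis, and it applies even to elections that are both single-peaked and group-separable.

## 1 Introduction

We revisit the Subelection Isomorphism problem, introduced by Faliszewski, Sornat, and Szufa [8]. Given two ordinal elections, it asks whether deleting candidates and voters from the larger one can produce a copy of the smaller one. Without deletions, the question can be answered in polynomial time [7]. With them, it is NP-complete and W[1]-hard for the size of the smaller election [8] (see also [15, Theorem 6.2]). Our goal is to give a simpler proof of this theorem.

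The original proof reduces from Clique, using a candidate for each vertex, two special candidates, and four voters for each edge. Most of the effort goes into showing that every isomorphism respects these roles. One argues in turn that both special candidates survive, that they are matched to their counterparts, that each surviving voter keeps its two top candidates, and that voters survive in whole quadruples. Only then can one count the edges.

Our proof needs none of these steps. We use a single property of isomorphic elections: they have equally many distinct votes. We choose the smaller election so that only a clique can supply that many, and we never examine who is matched to whom. Table 1 compares the two reductions.

| | Faliszewski et al. [8] | This paper |
|---|---|---|
| Candidates in the smaller election | $k+2$ | $2k$ |
| Voters in the smaller election | $4\binom k2$ | $1+k+\binom k2$ |
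| Special candidates | two | none |
| Recovering the clique | four structural claims, then a count | one count |
| Elections always single-peaked | no | yes |

*Table 1: The two reductions, applied to a Clique instance with clique size $k$.*

Parts of the theorem can also be reached through other hard problems. Lackner and Lackner [14] express permutation pattern matching as containment between three-voter elections, so NP-hardness follows from the work of Bose, Buss, and Lubiw [3]. This does not give W[1]-hardness, because Guillemot and Marx [10] showed that permutation pattern matching is fixed-parameter tractable. The latter authors also proved, through an intermediate coloured problem, that its three-dimensional variant is W[1]-hard. That variant corresponds to three voters with a prescribed voter matching, so a proof built on it would need their reductions as well as a way of enforcing the matching. Janeczko et al. [12] reduce from 3-SAT to the case where the smaller election is unanimous, but there this election grows with the formula. We rely only on the hardness of Clique.

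Both ingredients of our proof have precedents. Storing a bit in the order of two adjacent candidates is a standard device. For example, Faliszewski, Sornat, Szufa, and Wąs [9] use votes of exactly this form to study $k$-Kemeny scores in structured domains. Counting the distinct intersections of a set system with a chosen set is the subject of the Partial VC Dimension problem of Bazgan, Foucaud, and Sikora [1]. The idea of letting edges supply the two-element intersections goes back to the reduction from Clique to VC Dimension by Downey, Evans, and Fellows [5]. As in [8], we apply one graph-to-election map to both the input graph and a complete graph. Our contribution is to combine these ideas so that the isomorphism itself needs no analysis.

## 2 Preliminaries

We let $[n]=\{1,\dots,n\}$. Graphs are simple and undirected, and an edge is a two-element set of vertices.

**Elections.** An election consists of a finite set of candidates and a finite list of voters. Each voter casts a *vote*, that is, a strict linear order $\succ$ over the candidates. The *size* of an election is the product of its numbers of candidates and voters. A *subelection* arises by deleting any candidates and voters, and restricting the remaining votes to the remaining candidates.

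**Election Isomorphism.** Two elections are *isomorphic* if a bijective renaming of the candidates and a reordering of the voters turn one into the other. Neither operation changes the number of distinct votes.

**Computational Complexity.** The Clique problem asks whether a given $n$-vertex graph has $k$ pairwise adjacent vertices, where $k\ge 1$ is part of the input. It is NP-complete [13] and W[1]-hard for the parameter $k$ [6]. Under the Exponential Time Hypothesis (ETH), it cannot be solved in time $f(k)\,n^{o(k)}$ for any computable function $f$ [4]. Our proofs use no other external results.

## 3 The Subelection Isomorphism Problem

We study the general problem from [8], where no matching of candidates or voters is prescribed.

**Definition 3.1.** In Subelection Isomorphism, the input is a pair of elections $(E_1,E_2)$, where $E_1$, called the *smaller* election, has no more candidates and no more voters than $E_2$. The question is whether some subelection of $E_2$ is isomorphic to $E_1$.

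The following example shows how deleting candidates makes votes coincide.

**Example 3.1.** Let $E_1$ have the votes on the left and let $E_2$ have those on the right:

$$
\begin{array}{ll}
p\succ q\succ r\succ s, \qquad\qquad & u_1\colon\ a_1\succ b_1\succ a_2\succ b_2\succ a_3\succ b_3,\\
q\succ p\succ r\succ s, & u_2\colon\ b_1\succ a_1\succ a_2\succ b_2\succ a_3\succ b_3,\\
p\succ q\succ s\succ r, & u_3\colon\ a_1\succ b_1\succ b_2\succ a_2\succ a_3\succ b_3,\\
q\succ p\succ s\succ r, & u_4\colon\ b_1\succ a_1\succ b_2\succ a_2\succ a_3\succ b_3,\\
 & u_5\colon\ a_1\succ b_1\succ a_2\succ b_2\succ b_3\succ a_3,\\
 & u_6\colon\ a_1\succ b_1\succ b_2\succ a_2\succ b_3\succ a_3.
\end{array}
$$

Keeping candidates $a_1,b_1,a_2,b_2$ and voters $u_1,\dots,u_4$ gives a copy of $E_1$. If we keep $a_1,b_1,a_3,b_3$ instead, then only three distinct votes remain, so no choice of voters works.

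## 4 Computational Complexity Analysis

We first prove the theorem, and then record two consequences of the reduction.

### 4.1 Intractability of Subelection Isomorphism

**Theorem 1** (Faliszewski, Sornat, and Szufa [8]). *Subelection Isomorphism is NP-complete. Parameterized by the size of the smaller election, it is W[1]-hard.*

*Proof.* The problem is in NP because we can guess the subelection and the isomorphism. For hardness, we reduce from Clique.

Let $H$ be a graph on vertex set $[n]$. A *small clique* of $H$ is a set that is empty, a single vertex, or an edge. The election $E_H$ has candidates $a_1,b_1,\dots,a_n,b_n$ and one voter $v_Q$ for each small clique $Q$. The vote of $v_Q$ is obtained from

$$a_1\succ b_1\succ a_2\succ b_2\succ\dots\succ a_n\succ b_n$$

by swapping $a_i$ with $b_i$ for each $i\in Q$. Different voters thus cast different votes.

We map an instance $(G,k)$ of Clique to $(E_K,E_G)$, where $K$ is the complete graph on $[k]$. We may assume that $G$ has at least $k$ vertices and at least $\binom k2$ edges, since otherwise the answer is trivially no. Then $E_K$ is the smaller election, and the map is computable in polynomial time. The election $E_K$ has $2k$ candidates and $1+k+\binom k2$ voters, so its size depends on $k$ alone. Both hardness claims therefore follow once we show that the two instances are equivalent.

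First, suppose that $X$ is a clique of size $k$ in $G$. Keep the candidates $a_i,b_i$ with $i\in X$ and the voters $v_Q$ with $Q\subseteq X$. Renumbering $X$ as $1,\dots,k$ in increasing order turns this subelection into $E_K$.

Second, suppose that a subelection $E'$ of $E_G$ is isomorphic to $E_K$. Let $X$ be the set of vertices $i$ for which both $a_i$ and $b_i$ belong to $E'$, and let $e(X)$ be the number of edges of $G$ inside $X$. As $E'$ has $2k$ candidates, we have $|X|\le k$, and hence $e(X)\le\binom k2$. Swapping the adjacent candidates $a_i$ and $b_i$ has no effect once either of them is deleted. So the vote of $v_Q$ in $E'$ depends only on $Q\cap X$, which is a small clique inside $X$. There are $1+|X|+e(X)$ such small cliques, whereas $E'$, like $E_K$, has $1+k+\binom k2$ distinct votes. Thus

$$1+k+\binom k2\ \le\ 1+|X|+e(X).$$

This forces $|X|=k$ and $e(X)=\binom k2$, so $X$ is a clique of size $k$. ∎

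Example 3.1 is this reduction for $k=2$ and the path with edges $\{1,2\}$ and $\{2,3\}$.

### 4.2 Consequences of the Reduction

The smaller election has only $2k$ candidates, so we also recover the ETH lower bound from [8].

**Proposition 2.** *Under ETH, Subelection Isomorphism cannot be solved in time $f(c)\,N^{o(c)}$ for any computable function $f$, where $c$ is the number of candidates in the smaller election and $N$ is the input length.*

*Proof.* For an $n$-vertex graph, the reduction gives $c=2k$ and $N=n^{O(1)}$. Such an algorithm would solve Clique in time $f(2k)\,n^{o(k)}$, contradicting ETH. ∎

The elections we construct are also highly structured (compare [9]). An election is *single-peaked* [2] if the candidates can be placed on a line so that every prefix of every vote is an interval. It is *group-separable* [11] if every set of at least two candidates splits into two nonempty parts such that each voter ranks one of the parts entirely above the other.

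**Proposition 3.** *Theorem 1 and Proposition 2 hold even if each input election is single-peaked, is group-separable, and has all its votes within two adjacent swaps of a single order.*

*Proof.* We check these properties for $E_H$. Place the candidates on a line as $b_n,\dots,b_1,a_1,\dots,a_n$. Every prefix of a vote consists of the pairs $\{a_i,b_i\}$ with $i\le j$, for some $j\ge0$, possibly together with one of $a_{j+1},b_{j+1}$. Such a set is an interval.

Next, take a set of at least two candidates. If it equals some $\{a_i,b_i\}$, split it into singletons. Otherwise, separate its members with the smallest index from the rest; every voter ranks them above the rest.

Finally, each vote is at most two adjacent swaps away from that of $v_\emptyset$. ∎

## 5 Conclusions

We have derived the NP-completeness and W[1]-hardness of Subelection Isomorphism from one count of distinct votes. The same reduction gives the ETH lower bound and shows that hardness persists for nearly unanimous elections that are single-peaked and group-separable.

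Our reduction deletes voters and chooses freely which ones to keep. It therefore does not cover the variants from [8] where only candidates may be deleted or where the voter matching is given. It would be interesting to find equally short arguments for those.
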